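# Spin precession in the phasing of eccentric compact binaries at 2.5 post-Newtonian order and to all orders in eccentricity

Claude

*Autonomous unpublished manuscript*

**Abstract.** The analytic phasing of binaries that are both eccentric and precessing is known through second post-Newtonian (2PN) order and eighth order in the initial eccentricity. We extend it to 2.5PN, the last order that survives at small velocity, and remove the eccentricity expansion. The result holds for unequal masses with arbitrary spin directions and spin-induced quadrupoles, and for equal-mass black holes. Precession generates a 2.5PN term that is cubic in the spins and logarithmic in the frequency. Part of it comes from a conservative variation of the orbital frequency and eccentricity that balance equations at fixed spins do not contain. We also show that freezing the spin couplings at their initial values causes an error already at 2PN. The time- and frequency-domain phases are given by explicit quadratures, and their precession terms are power series that converge for every bound eccentricity. For the orbit-averaged dynamics, we prove that the phase error is of first order in the orbital velocity, however early the inspiral begins.

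## I. INTRODUCTION

Orbital eccentricity and misaligned spins both carry information about how a compact binary formed. Measuring them requires templates that keep phase with the gravitational-wave (GW) signal over a long inspiral. Analytic phasing formulae supply such templates without the integration of differential equations.

For nonprecessing binaries, the Newtonian solution of Peters [2] has been extended to 3PN in powers of the initial eccentricity $e_0$, without spins [3] and with aligned spins [4]. Nonspinning formulae for large eccentricity, based on hypergeometric functions, appear in Ref. [5]. For precessing binaries, the orbit-averaged equations of Ref. [6] are precession averaged and integrated numerically in the EFPE models [7–9]. Morras [10] recently completed their 2PN spin–spin terms by including the radiation-reaction torque on the spins, which removes a spurious residual eccentricity.

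Bhattacharyya and Sridhar [1] obtained closed-form phasing for eccentric precessing binaries through 2PN and $O(e_0^8)$, treating the spin couplings as constants. To our knowledge, this is the most accurate analytic result for such systems. A 2PN formula, however, leaves a phase error that grows logarithmically with the length of the inspiral. At the next order the couplings can no longer be taken as constant.

In this paper we obtain the following.

1. Through 2.5PN, the precessing inspiral reduces to two equations with constant spin parameters. These contain one new parameter $\Gamma$, cubic in the spins. We give all the parameters in terms of the spins at the reference frequency.
2. The evolution equations of Refs. [6–10] must be supplemented by a conservative term proportional to $\hat{\mathbf L}\cdot(\mathbf S_1\times\mathbf S_2)$, which contributes secularly at 2.5PN.
3. The reduced equations are solved without expanding in eccentricity, with a bound on the order of the remainder.

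Section II contains the derivation. Section III compares the result with earlier formulae and estimates the new terms, and Sec. IV concludes.

We set $G=c=M=1$, where $M$ is the total mass. The mass fractions are $\mu_i$, with $\nu=\mu_1\mu_2$ and $\delta=\mu_1-\mu_2$. The reduced spins are $\mathbf s_i=\mathbf S_i/\mu_i=\mu_i\boldsymbol\chi_i$, and the quadrupole constants $q_i$ equal 1 for black holes. With $\omega$ the mean orbital frequency and $e$ the time eccentricity,

$$
z=e^2,\qquad y=\frac{\omega^{1/3}}{\sqrt{1-z}},\qquad \mathcal D=(1-z)^{-3/2}\frac{d}{dt}\equiv\frac{d}{d\tau}.
$$

A subscript 0 on a dynamical variable denotes its initial value, and $\epsilon_1=-\epsilon_2=1$.

## II. ORBITAL EVOLUTION AND PHASING

### A. Spin precession and radiation reaction

With $\perp$ denoting projection on the orbital plane, define

$$
p_i=\hat{\mathbf L}\cdot\mathbf s_i,\quad w_i=s_i^2-p_i^2,\quad P=2\,\mathbf s_{1\perp}\cdot\mathbf s_{2\perp},\quad T=\hat{\mathbf L}\cdot(\mathbf s_1\times\mathbf s_2),
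\tag{1}
$$

and

$$
\begin{gathered}
\chi=p_1+p_2,\qquad X=\delta\,(p_1-p_2),\qquad \Sigma=7\chi+X,\qquad \sigma=\tfrac12(\chi-X),\\
W=P-4p_1p_2+\sum_iq_i(w_i-2p_i^2),\qquad V=(p_1-p_2)^2+\tfrac76(w_1+w_2-P).
\end{gathered}
\tag{2}
$$

The orbit-averaged precession equations are [6,13], for $j\ne i$,

$$
\begin{gathered}
\mathcal D\hat{\mathbf L}=-y^6(\boldsymbol\Omega_1+\boldsymbol\Omega_2),\qquad \mathcal D\mathbf s_i=\mu_jy^5\boldsymbol\Omega_i,\\
\boldsymbol\Omega_i=\tfrac12\big[(\mu_i+3g_j)\hat{\mathbf L}+y\,\mathbf s_j\big]\times\mathbf s_i,\qquad g_j=1-y(q_ip_i+p_j).
\end{gathered}
\tag{3}
$$

Scalar products of these equations give the first two relations below. The third follows by differentiating $P^2+4T^2=4w_1w_2$:

$$
\begin{gathered}
\mathcal Dp_i=\tfrac32\epsilon_iy^6g_iT,\qquad \mathcal DP=-3y^5GT,\\
\mathcal DT=\tfrac34y^5\big[GP-2y(g_1p_1w_2-g_2p_2w_1)\big].
\end{gathered}
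\tag{4}
$$

Here $G=g_1(\mu_1+yp_2)-g_2(\mu_2+yp_1)=\delta+O(y)$. With $U=2p_1p_2+\sum_iq_ip_i^2$, Eq. (4) implies the exact identities

$$
\mathcal D(\chi+X)=-y\,\mathcal D(P+2p_1p_2),\qquad \mathcal D\chi=\tfrac12y\,\mathcal DU,\qquad \mathcal D\Sigma=-y\,\mathcal DW.
\tag{5}
$$

The first is the identity behind precession averaging [14]. The second extends Racine's conservation of $\chi$ [13] to $q_i\ne1$. The third is a combination of the other two.

Radiation reaction at fixed spins gives

$$
\mathcal D\ln y\big|_{\rm rr}=\nu y^8A,\qquad \mathcal Dz\big|_{\rm rr}=-\nu y^8B,
\tag{6}
$$

where $A=a_0+\sum_{n=2}^5a_ny^n$, $B=b_0+\sum_{n=2}^5b_ny^n$, and

$$
a_0=\tfrac45(8+7z),\qquad b_0=\tfrac{2}{15}z(304+121z).
$$

The nonspinning (NS) and spin–orbit coefficients are listed in Appendix C of Ref. [8]. We add the torque correction, Eq. (34) of Ref. [10], to the spin–spin coefficients in Eq. (22) of that paper. They then regroup into only two structures:

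$$
a_3=a_3^{\rm NS}+a_\chi\chi+a_XX,\qquad a_4=a_4^{\rm NS}+a_WW+a_VV+\text{periastron terms},
\tag{7}
$$

and likewise for $b_3$ and $b_4$. Table I lists the coefficients.

**Table I.** Spin coefficients, exact in $z$. The last row is derived in Sec. II C.

| $J$ | power of $y$ | $a_J$ | $b_J/z$ |
|---|---|---|---|
| $\chi$ | 3 | $-\frac{752}{15}-138z-\frac{611}{30}z^2$ | $-\frac{3272}{9}-\frac{26263}{45}z-\frac{812}{15}z^2$ |
| $X$ | 3 | $-\frac{152}{15}-\frac{154}{15}z+\frac{17}{30}z^2$ | $-\frac{3328}{45}-\frac{1993}{45}z+\frac{23}{15}z^2$ |
| $W$ | 4 | $-16-\frac{216}{5}z-\frac{63}{10}z^2$ | $-\frac{1876}{15}-\frac{595}{3}z-\frac{37}{2}z^2$ |
| $V$ | 4 | $\frac25+\frac65z+\frac{3}{20}z^2$ | $6+9z+\frac34z^2$ |
| $\Gamma$ | 5 | $-\frac{358}{15}-\frac{230}{3}z-\frac{643}{60}z^2$ | $-\frac{8846}{45}-\frac{16766}{45}z-\frac{2081}{60}z^2$ |

The periastron terms are multiples of $\mathrm{Re}(\mathsf s_a\mathsf s_b)$ with $z$-dependent coefficients, whose values will not matter. Here $\mathsf s_a=\mathbf s_a\cdot(\hat{\mathbf e}+i\hat{\mathbf L}\times\hat{\mathbf e})$, and $\hat{\mathbf e}$ points to periastron.

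The coefficients $a_5,b_5$ contain tail and spin–orbit terms. They depend on the spins only through $p_i$, so they follow from the aligned-spin calculation [11,8]. Horizon absorption [12] may be included in them. It adds polynomials in $p_i$ and periastron terms multiplied by $p_i$. All coefficients of $A$ and $B/z$ are smooth on $0\le z<1$.

The mean orbital phase $\lambda$ and the periastron phase $\varpi$, measured in the minimally rotating frame, obey [6,8]

$$
\mathcal D\lambda=y^3,\qquad \mathcal D\varpi=\frac{ky^3}{1+k},\qquad k=3y^2-\tfrac12\Sigma y^3+\big(k_4^{\rm NS}-\tfrac34W\big)y^4+k_5y^5,
\tag{8}
$$

where $k_5$ is the aligned-spin coefficient.

### B. Conservative variation of the orbital elements

Equation (6) is not the whole time derivative of $y$ and $z$. Precession conserves the energy $E=\nu\mathcal E$ and the mean orbital angular momentum $L=\nu\ell$, but their relation to $(y,z)$ involves the spin directions.

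At leading spin–orbit order, with the covariant spin condition, the radial equation is [15]

$$
\dot r^2=2\mathcal E+\frac2r-\frac{\ell^2-2\mathcal E\ell\sigma}{r^2}-\frac{\ell(\Sigma/2-\sigma)}{r^3}.
\tag{9}
$$

A constant shift of $r$ removes the last term [16]. The mean motion is then $(-2\mathcal E)^{3/2}$, and

$$
1-z=-2\mathcal E\big[\ell^2-2\mathcal E\ell\sigma+(\Sigma/2-\sigma)/\ell\big].
$$

We solve these relations together with $\omega=(1+k)(-2\mathcal E)^{3/2}$. We then add the spin–spin terms of Eq. (7) of Ref. [10], where $U_0=W/4$. Omitting spin-independent PN corrections, we find

$$
\begin{aligned}
\mathcal E&=-\tfrac12(1-z)y^2\big[1+\tfrac13\Sigma y^3+\tfrac12Wy^4\big],\\
\ell&=y^{-1}\big[1-\big(\tfrac5{12}\Sigma-\tfrac12z\sigma\big)y^3-\tfrac12Wy^4\big].
\end{aligned}
\tag{10}
$$

Now vary the spins at fixed $\mathcal E$ and $\ell$, using $y\,dW=-d\Sigma$ from Eq. (5). The second relation gives $d\ln y=y^3(d\Sigma/12+z\,d\sigma/2)$. The first then gives $dz=z(1-z)y^3d\sigma$. The full equations are therefore

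$$
\begin{gathered}
\mathcal D(\ln y,\ln z)=\nu y^8\,(A,-B/z)+y^3\,\mathbf K(z;\mathcal Dp),\\
\mathbf K(z;p)=\Big(\tfrac1{12}\Sigma+\tfrac12z\sigma,\ (1-z)\sigma\Big),
\end{gathered}
\tag{11}
$$

where $\mathbf K$ is linear in $p=(p_1,p_2)$. If $z_0=0$, then $z$ stays zero and the second component is dropped.

We call the last term of Eq. (11) the exchange term. To leading order it adds

$$
\tfrac14\delta(1-3z)\,y^{10}T\ \text{ to }\mathcal Dy,\qquad -\tfrac32\delta\,z(1-z)\,y^9T\ \text{ to }\mathcal Dz.
\tag{12}
$$

It oscillates on the precession timescale, but its secular part does not vanish.

### C. Reduction to constant spin parameters

Let $\delta\neq0$, and put $\Gamma(p)=(p_1w_2-p_2w_1)/\delta$. From the initial data define the constants

$$
\bar p_i=\Big[p_i+\epsilon_i\frac{yg_i}{2G}\big(P-y\Gamma(p)\big)\Big]_0,\qquad \Gamma\equiv\Gamma(\bar p).
\tag{13}
$$

A bar on a spin quantity means its value at $p=\bar p$ and $P=0$. The initial mean elements are

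$$
(\ln Y_0,\ln Z_0)=(\ln y_0,\ln z_0)-y_0^3\,\mathbf K(z_0;\xi^0),\qquad \xi^0_i=-\epsilon_i\Big[\frac{yg_i}{2G}(P-2\Gamma y)\Big]_0 .
\tag{14}
$$

Define $\bar A,\bar B,\bar k$ as follows. Evaluate $A,B,k$ at barred spins, drop the periastron terms, and add

$$
\Gamma a_\Gamma y^5,\qquad \Gamma b_\Gamma y^5,\qquad -\Gamma y^5,
\tag{15}
$$

respectively, where

$$
(a_\Gamma,b_\Gamma)=2(a_W,b_W)-\tfrac73(a_V,b_V)-(a_X,b_X)-a_0\Big(\frac{1-3z}{6},\ z(1-z)\Big).
\tag{16}
$$

Equation (16) gives the last row of Table I.

From here on we fix the masses, the $q_i$, the spin magnitudes and a number $z_*<1$. We consider $z_0\le z_*$ and $y_0\le y\le y_*$, with $y_*$ sufficiently small. The constants in all $O$ terms are independent of $y_0$, $z_0$ and the spin directions.

**Result 1.** *Every solution of Eqs. (3), (8) and (11) has mean elements $Y=y[1+O(y^4)]$ and $Z=z[1+O(y^4)]$ that satisfy*

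$$
\mathcal D(\ln Y,\ln Z)=\nu Y^8\,(\bar A,-\bar B/Z)+O(y^{14}),
\tag{17}
$$

*with the right side evaluated at $(Y,Z)$. They start from Eq. (14), up to relative $O(y_0^6)$. The rates $\mathcal D\lambda$ and $\mathcal D\varpi$ equal $Y^3$ and $Y^3\bar k/(1+\bar k)$, up to $\mathcal D[O(y)]+O(y^9)$. The rate $\mathcal Dt$ equals $(1-Z)^{-3/2}$, up to $\mathcal D[O(y^{-2})]+O(y^6)$.*

*Proof. Step 1: a first bound on the spins.* For small $y$, Eq. (11) shows that $y$ increases, $z$ does not increase, and $d\tau=O(y^{-9})\,dy$. For any smooth $F$, it also gives

$$
\mathcal D[y^mF(z)]=y^{m+8}\big[F_1(z)+yF_2(z)\,T+O(y^2)\big],
\tag{18}
$$

with smooth $F_1$ and $F_2$. Put $d_i=p_i-\bar p_i$ and

$$
\begin{aligned}
N_1&=2\mu_1d_1+2\mu_2d_2+y(P+2p_1p_2-2\bar p_1\bar p_2)-\Gamma y^2,\\
N_2&=d_1+d_2-\tfrac12y(U-\bar U).
\end{aligned}
\tag{19}
$$

By Eq. (5), exactly,

$$
\frac{dN_1}{dy}=P-2\Gamma y+2(p_1p_2-\bar p_1\bar p_2),\qquad \frac{dN_2}{dy}=-\tfrac12(U-\bar U).
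\tag{20}
$$

Whenever $d_i=O(y)$, we may linearize:

$$
\begin{aligned}
N_1&=2(\mu_1+yp_2)d_1+2(\mu_2+yp_1)d_2+yP-\Gamma y^2+O(y^3),\\
N_2&=g_2d_1+g_1d_2+O(y^3).
\end{aligned}
\tag{21}
$$

This linear system has determinant $2G$. The choice (13) makes $N_{1,2}=O(y_0^3)$ initially. The right sides of Eq. (20) are bounded, so $N_{1,2}=O(y)$. Since $\delta\ne0$, Eq. (19) then gives $d_i=O(y)$ throughout.

*Step 2: oscillating terms.* Call a function *null* if it equals $\mathcal Dh+O(y^2)$ with $h=O(y^{-6})$. If $f$ is null, Eq. (18) gives

$$
y^mF(z)f=\mathcal D[O(y^{m-6})]+O(y^{m+2}).
$$

Four kinds of terms are null.

(a) *The function $P-2\Gamma y$.* The equation for $\mathcal DT$ and Step 1 give $P=4\,\mathcal DT/(3Gy^5)+2\Gamma y+O(y^2)$. Because $\mathcal DG=O(y^7)$, the factor $1/(Gy^5)$ can be moved inside the derivative with error $O(y^2)$.

(b) *The function $yP$.* Multiply (a) by $y$.

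(c) *The function $yPT$.* By Eq. (4) it equals $-\mathcal D(P^2)/(6Gy^4)$, and the prefactor can be moved inside as in (a).

(d) *The functions $\mathsf s_a\mathsf s_b$ and $yf(p)\mathsf s_a\mathsf s_b$, for polynomial $f$.* The periastron frame has angular velocity $\hat{\mathbf L}\times\mathcal D\hat{\mathbf L}+\hat{\mathbf L}\,\mathcal D\varpi$. In this frame Eq. (3) becomes

$$
\mathcal D\mathsf s_a=-iy^5\Big[r_a\mathsf s_a+y\sum_bC_{ab}(p)\,\mathsf s_b+O(y^2)\Big].
$$

The $C_{ab}$ are affine in $p$, and $r_a=3-\tfrac12(1-\mu_a)(3+\mu_a)\ge\tfrac32$. Hence

$$
\mathsf s_a\mathsf s_b=\frac{i\,\mathcal D(\mathsf s_a\mathsf s_b)}{(r_a+r_b)y^5}+y\sum_{c,d}C'_{cd}(p)\,\mathsf s_c\mathsf s_d+O(y^2),
$$

with affine $C'_{cd}$. Multiplying by $yf(p)$ and using $\mathcal Dp=O(y^6)$ shows that $yf(p)\mathsf s_a\mathsf s_b$ is null. The same identity then shows that $\mathsf s_a\mathsf s_b$ is null.

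Let $Q$ stand for any expression $c\,(P-2\Gamma y)+c'yP+O(y^2)$ with bounded constants $c,c'$. By (a)–(c), the product of $Q$ with the square bracket in Eq. (18) is null. In particular,

$$
\int_{y_0}^yQ\,dy=\int Q\,\mathcal Dy\,d\tau=O(y^3).
$$

*Step 3: the spin drift.* By Step 1, the right sides of Eq. (20) have the form $Q+O(y)$, so $N_{1,2}=O(y^2)$. Equation (21) then gives $d_i=-\epsilon_iyP/(2\delta)+O(y^2)$.

With this information the right sides of Eq. (20) have the form $Q$. Hence $N_{1,2}=O(y^3)$, and solving Eq. (21) yields

$$
p_i=\bar p_i-\epsilon_i\frac{yg_i}{2G}(P-\Gamma y)+O(y^3).
\tag{22}
$$

Split $p_i=\langle p_i\rangle+\xi_i$, with $\langle p_i\rangle=\bar p_i-\epsilon_i\Gamma y^2/(2\delta)$. Then $\xi_i=yQ$, and its initial value is $\xi_i^0+O(y_0^3)$. The secular parts of the spin couplings are thus

$$
\langle P\rangle=2\Gamma y,\qquad \langle X\rangle=\bar X-\Gamma y^2,\qquad \langle\chi\rangle=\bar\chi .
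$$

*Step 4: the orbit.* Insert Eq. (22) in $A$. The coefficient of $P$ in $a_4$ is $a_P=a_W-\tfrac76a_V$. Apart from periastron terms, the difference between $A$ and its value at barred spins is

$$
y^3a_X(\Gamma y^2-yP)+y^4a_PP+y^5F(z)P+O(y^6)=\Gamma y^5(2a_P-a_X)+y^4\times\text{null}.
\tag{23}
$$

The periastron terms are also $y^4\times$ null, by (d). The same calculation applies to $B/z$. Applied to $k$, it gives $\Gamma y^5(-\tfrac32+\tfrac12)=-\Gamma y^5$.

For the exchange term, write

$$
y^3\mathbf K(z;\mathcal Dp)=\mathcal D\big[y^3\mathbf K(z;\xi)\big]+y^3\mathbf K(z;\mathcal D\langle p\rangle)+y^{12}\times\text{null}.
\tag{24}
$$

The null term arises when $\mathcal D$ acts on $y^3$ or $z$; we have used Eq. (18) and $\xi=yQ$. Since $\mathcal D\langle X\rangle=-2\nu\Gamma a_0y^{10}+O(y^{11})$, the middle term is

$$
\nu\Gamma a_0y^{13}\Big(-\frac{1-3z}{6},\ 1-z\Big)+O(y^{14}).
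$$

Together with Eq. (23), this gives Eq. (16).

Finally, subtract $y^3\mathbf K(z;\xi)$ from $(\ln y,\ln z)$. This shift is a sum of terms $y^4F(z)Q$, so it changes any function $y^mF(z)$ by $y^{m+4}\times$ null. All remaining terms in Eq. (11) are then $y^{12}\times\text{null}=\mathcal D[O(y^6)]+O(y^{14})$. Absorbing the total derivative defines $(Y,Z)$ and proves Eq. (17).

The corresponding remainders are $y^7\times$ null in $\mathcal D\lambda$ and $\mathcal D\varpi$, and $y^4\times$ null in $\mathcal Dt$. These have the stated sizes. ∎

**Equal-mass black holes.** For $\delta=0$ and $q_i=1$, Eq. (4) conserves $\chi$, $W$ and $s^2=|\mathbf s_1+\mathbf s_2|^2$, and the exchange term vanishes. Assume that $s^2$ is bounded away from zero, and put

$$
c=\frac{\chi(s_1^2-s_2^2)}{s^2},\qquad x=p_1-p_2-c,\qquad g=1-y\chi .
$$

Equation (4) reduces to the known harmonic motion [17],

$$
\mathcal Dx=3gy^6T,\qquad \mathcal DT=-\tfrac34gy^6s^2x .
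$$

Thus $x^2+4T^2/s^2$ is constant and $x$ is null. So is $x^2-4T^2/s^2$, because $\mathcal D(xT)=\tfrac34gy^6(4T^2-s^2x^2)$. Part (d) is unchanged. Result 1 therefore holds with $\Gamma=0$, $(Y_0,Z_0)=(y_0,z_0)$, $\bar W=W_0$ and

$$
\bar V=\tfrac76|\mathbf s_1-\mathbf s_2|^2-\tfrac16\Big(c^2+\tfrac12x_0^2+\frac{2T_0^2}{s^2}\Big).
$$

In the horizon term, $p_1-p_2$ is replaced by $c$, and its square by the last parenthesis.

### D. Eccentricity evolution and TaylorT2 phase

We construct a first integral $C$, the time $\Theta$, and the phases $\Lambda$ and $\Pi$ as functions of $(Y,Z)$. Using the current eccentricity as a variable follows Refs. [2,5]. Each function $F$ below has the form $\sum_{n=0}^5Y^{m+n}F_n(Z)$ and is determined by a source $f=\sum_nf_n(Z)Y^n$.

| $F$ | $m$ | $f$ |
|---|---|---|
| $C-\frac{19}{3}\ln Y-\ln Z$ | $0$ | $\bar B/Z-\frac{19}{3}\bar A$ |
| $\Theta$ | $-8$ | $(1-Z)^{-3/2}/\nu$ |
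| $\Lambda$ | $-5$ | $1/\nu$ |
| $\Pi$ | $-5$ | $\bar k/[\nu(1+\bar k)]$ |

With $\mathcal L_m=m\,a_0-b_0\partial_Z$, the coefficients are

$$
F_n=\mathcal L_{m+n}^{-1}\Big\{f_n-\sum_{j=2}^n\big[(m+n-j)\,\bar a_j-\bar b_j\partial_Z\big]F_{n-j}\Big\}.
\tag{25}
$$

The inverse operator is

$$
\mathcal L_m^{-1}h=\frac{\gamma}{m}-\int_0^Z\Big[\frac{\eta(x)}{\eta(Z)}\Big]^m\,\frac{h(x)-\gamma a_0(x)}{b_0(x)}\,dx,
\tag{26}
$$

where

$$
\gamma=\tfrac5{32}h(0),\qquad \eta(Z)=Z^{-3/19}\big(1+\tfrac{121}{304}Z\big)^{-435/2299}.
$$

When the index of $\mathcal L$ is zero, $\gamma/m$ is replaced by $\gamma\ln Y$. A logarithm actually occurs only in the last terms of $\Lambda$ and $\Pi$.

**Result 2.** *There are constants $t_c,\lambda_c,\varpi_c$ such that*

$$
\begin{aligned}
C(Y,Z)&=C(Y_0,Z_0)+O(y^6), & t&=t_c+\Theta(Y,Z)+O(y^{-2}),\\
\lambda&=\lambda_c+\Lambda(Y,Z)+O(y), & \varpi&=\varpi_c+\Pi(Y,Z)+O(y).
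\end{aligned}
\tag{27}
$$

*If the remainders are dropped and $Y,Z$ are eliminated, the resulting $\lambda(t)$ and $\varpi(t)$ have errors $O(y)$.*

*Proof.* Since $\eta'/\eta=-a_0/b_0$, differentiation confirms Eq. (26). After the substitution $x=uZ$, its integrand is $u^{-3m/19}$ times a smooth function of $u$ and $Z$. The integral therefore converges and is smooth on $0\le Z<1$ whenever $m<19/3$. Every index in Eq. (25) is at most 5.

Equation (25) states that $(\bar A\,Y\partial_Y-\bar B\,\partial_Z)F=Y^mf+O(Y^{m+6})$. By Eq. (17),

$$
\mathcal DF=\nu Y^{m+8}f+O(y^{m+14}).
$$

Compare this with the rates in Result 1 and integrate, using $d\tau=O(y^{-9})dy$. We integrate from $y_0$ for $C$, $\Lambda$ and $\Pi$, and from the final time for $\Theta$. This gives Eq. (27).

For small $Y$, the derivative $\partial C/\partial\ln Z$ is bounded away from zero. So is $Y^8\,d\Theta/d\ln Y$ along a curve of constant $C$. Dropping the first two remainders thus changes $Y$ and $Z$ at a given time by relative $O(y^6)$. The phases then change by $O(y)$. ∎

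### E. Convergence and explicit terms

Equating powers of $Z$ in $\mathcal L_mF=Z^j$ gives a two-term recursion, whose solution is

$$
\mathcal L_m^{-1}Z^j=\frac{15\,Z^j}{32(3m-19j)}\ {}_2F_1\Big(1,\ j-\frac{42m}{121};\ j+1-\frac{3m}{19};\ -\frac{121}{304}Z\Big).
\tag{28}
$$

The Newtonian terms are thus the familiar ones [2,5]:

$$
C_0=\tfrac{145}{121}\ln\big(1+\tfrac{121}{304}Z\big),\qquad \Lambda_0=-\frac1{32\nu}\,{}_2F_1\Big(1,\tfrac{210}{121};\tfrac{34}{19};-\tfrac{121}{304}Z\Big).
\tag{29}
$$

The terms in $\bar W$, $\bar V$ and $\Gamma$ do not mix with lower PN corrections at this order. For $\Lambda$ and $\Theta$, their sources are simply $(b_J\partial_Z-m\,a_J)F_0$. For example, the cubic contribution to $\Lambda$ is, for any eccentricity,

$$
\Gamma\bigg[\frac{895}{1536\,\nu}\ln Y-\int_0^Z\frac{5a_\Gamma\Lambda_0+b_\Gamma\Lambda_0'-895\,a_0/(1536\,\nu)}{b_0}\,dx\bigg].
\tag{30}
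$$

The substitution $x=uZ$ also shows that Eq. (26) preserves analyticity on any disc $|Z|<R$ with $R\le304/121$. The $\bar W$, $\bar V$ and $\Gamma$ terms of $C$ and $\Lambda$ therefore have Taylor series that converge for $|Z|<304/121$. Those of $\Theta$ converge for $|Z|<1$. They all converge on every bound orbit, so no empirical resummation is required.

Any order of the expansion in $e_0$ follows by solving $C(Y,Z)=C(Y_0,Z_0)$ for $Z$. We display the first. For each row $J$ of Table I, with power $n$, write $\frac5{32}a_J=\alpha_0+\alpha_1Z+\dots$ and $\frac5{32}b_J=\beta Z+\dots$. Its contribution to the eccentricity is

$$
Z=\zeta\Big[1-J\,\frac{\beta-\frac{19}3\alpha_0}{n}\,(Y^n-Y_0^n)\Big],\qquad \zeta=Z_0\Big(\frac{Y_0}{Y}\Big)^{19/3}.
\tag{31}
$$

The values of $\beta-\frac{19}3\alpha_0$ for $\bar W$, $\bar V$ and $\Gamma$ are $-\frac{89}{24}$, $\frac{13}{24}$ and $-\frac{511}{72}$. Integrating $d\lambda/dY=1/(\nu Y^6\bar A)$ and $dt/dY=(1-Z)^{-3/2}/(\nu Y^9\bar A)$ gives the contributions

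$$
\begin{aligned}
\lambda\supset-\frac1{32\nu Y^5}\bigg\{&\Big(\frac{25}{2}\bar W-\frac5{16}\bar V\Big)Y^4-\frac{895}{48}\Gamma Y^5\ln Y\\
&+\zeta\bigg[\frac{6005\bar W+155\bar V}{5632}Y^4+\frac{3115\bar W-455\bar V}{8704}Y_0^4+\Gamma\Big(\frac{379}{114}Y^5+\frac{3577}{6528}Y_0^5\Big)\bigg]\bigg\},
\end{aligned}
\tag{32}
$$

$$
\begin{aligned}
t\supset-\frac5{256\nu Y^8}\bigg\{&\Big(5\bar W-\frac18\bar V\Big)Y^4+\frac{179}{18}\Gamma Y^5\\
&+\zeta\bigg[\frac{5149\bar W-197\bar V}{992}Y^4-\frac{445\bar W-65\bar V}{1376}Y_0^4+\Gamma\Big(\frac{491}{48}Y^5-\frac{511}{1032}Y_0^5\Big)\bigg]\bigg\}.
\end{aligned}
\tag{33}
$$

The other terms are the nonspinning, spin–orbit and optional horizon terms, evaluated at $\bar p_i$, $Y_0$ and $Z_0$.

### F. Fourier-domain phase

In the shifted uniform asymptotics method [18,8], precession enters through the amplitude. The phase is the stationary-phase value for the smooth carrier. For the harmonic $N\lambda+N'\varpi$ with $N\ge1$, Result 2 gives

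$$
\Psi=2\pi f\,(t_c+\Theta)-N(\lambda_c+\Lambda)-N'(\varpi_c+\Pi)-\frac\pi4.
\tag{34}
$$

Here $(Y,Z)$ solves the two equations

$$
C(Y,Z)=C(Y_0,Z_0),\qquad 2\pi f=Y^3(1-Z)^{3/2}\Big[N+\frac{N'\bar k}{1+\bar k}\Big].
$$

For the dominant harmonic $(N,N')=(2,0)$, let $v=(\pi f)^{1/3}=Y\sqrt{1-Z}$ and $v_0=Y_0\sqrt{1-Z_0}$. Through first order in $Z_0$, with $\zeta=Z_0(v_0/v)^{19/3}$,

$$
\begin{aligned}
\Psi\supset\frac3{128\nu v^5}\bigg\{&\Big(25\bar W-\frac58\bar V\Big)v^4-\frac{895}{54}\Gamma\,(1+3\ln v)\,v^5\\
&+\zeta\bigg[\frac{8825\bar V-126745\bar W}{21824}v^4+\frac{69865\bar W-10205\bar V}{46784}v_0^4\\
&\qquad\quad+\Gamma\Big(\frac{80227}{35088}v_0^5-\frac{7463}{912}v^5\Big)\bigg]\bigg\}.
\end{aligned}
\tag{35}
$$

## III. COMPARISON WITH EARLIER RESULTS AND IMPLICATIONS

### A. Terms left out of the dynamics

Results 1 and 2 are proved for Eqs. (3), (8) and (11). That these equations contain all 2.5PN effects rests on the following PN power counting.

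- Higher terms in $A$, $B$ and $k$, including the next spin–spin terms, are of order $y^6$ or $y^6\ln y$.
- Equation (5) expresses conservation of energy and total angular momentum by precession. The next PN corrections change $N_{1,2}$ by $O(y^3)$ and $dN_{1,2}/dy$ by $O(y^2)$. They also change the relation in Step 2(a) by $O(y^2)$. Equation (22) is unaffected.
- Radiation reaction rotates $\hat{\mathbf L}$ and the spins at rates $O(y^{11})$ [10]. This changes $p_i$ by $O(y^3)$.
- Corrections to Eq. (10) add to Eq. (11) terms of the form $y^5F(z)\,\mathcal D(p_i-\bar p_i)$, or $y^6F(z)$ times the derivative of a bounded function. Both equal $\mathcal D[O(y^6)]+O(y^{14})$.

All of these first affect the secular phase at 3PN. As usual, $y$ and $e$ are averaged elements, defined by Eq. (10) with $L$ averaged over the orbit and the periastron direction.

### B. Checks and the 2PN correction

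For aligned spins, $\Gamma=P=0$. The $\bar W$ and $\bar V$ terms of Eqs. (32) and (33) then agree with those printed in Ref. [1]. So do those of Eq. (35), after converting $y$ to $v$. The terms of Ref. [1] that come from residual eccentricity are absent because of the correction in Ref. [10].

The mean $\langle P\rangle=2\Gamma y$ has a simple check for $\mu_2\to0$. In a frame following $\hat{\mathbf L}$, Eq. (3) makes $\mathbf s_2$ precess about $\hat{\mathbf L}-y\,\mathbf s_{1\perp}$. Hence $\langle P\rangle=-2yp_2w_1$, in agreement with our formula.

For generic spins and unequal masses, the result differs from a frozen-spin formula already at 2PN. The correct couplings have $\bar X=X_0+y_0P_0+O(y_0^2)$ and contain no $P_0$ in $\bar W$ or $\bar V$. Suppose that a 2PN formula is instead evaluated with the spins at the reference frequency. In the circular limit, the correct phase exceeds it by

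$$
\Delta\Psi=\boldsymbol\chi_{1\perp,0}\cdot\boldsymbol\chi_{2\perp,0}\,\Big(\frac{19}{64}\frac{v_0}{v^2}-\frac{1235}{1024}\frac1v\Big)
\tag{36}
$$

at this order. Here we used the coefficients $19/3$ of $Xv^3$ and $1235/48$ of $Pv^4$ inside the braces of $\Psi$. The difference grows as $1/v_0$, and it cannot be absorbed in $t_c$ or $\lambda_c$.

### C. Size of the cubic term

Up to a constant, the circular part of the new 2.5PN term is

$$
\Delta\Psi=-\frac{895}{768}\,\frac{\mu_2\,\chi_{1\parallel}\,\chi_{2\perp}^2-\mu_1\,\chi_{2\parallel}\,\chi_{1\perp}^2}{\mu_1-\mu_2}\,\ln v ,
\tag{37}
$$

with the spin components taken at their barred values. It needs both spins, and at least one must be tilted. It enters one PN order before the cubic-in-spin terms in the flux at infinity [19].

As an example, take $m_1=3m_2$ and spin magnitudes $0.9$, with the primary spin in the orbital plane and the secondary aligned. Equation (37) then accumulates about $1.3$ rad per e-fold of $v$.

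Models that evolve the precession averages numerically [7–9] implicitly contain the part $2a_P-a_X$ of this effect. The exchange term supplies the remaining fraction $8/179$ of Eq. (37), and it also alters the eccentricity evolution. It can be added to those models through Eq. (11).

## IV. CONCLUSIONS AND DISCUSSION

We have obtained the time- and frequency-domain phasing of eccentric precessing binaries through 2.5PN order, with no expansion in eccentricity. In-plane spins enter through the constants $\bar W$, $\bar V$ and $\Gamma$, and through the map (13)–(14) from the initial data. For the orbit-averaged dynamics, the phase error is $O(y)$ uniformly in the starting frequency.

The result has several limits.

- For unequal masses, the spin drift is an expansion in $y/|\delta|$, and the estimates are not uniform as $\delta\to0$. This reflects the known singular equal-mass limit of precession averaging [20].
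- We treated exactly equal-mass black holes separately. The range $0<|\delta|\lesssim y$ and equal-mass bodies with $q_i\ne1$ are not covered.
- The error constants depend on the upper bound on $e_0$. We have not evaluated them or made numerical comparisons.
- The Euler angles of the orbital plane must be supplied separately [8,21].

An extension to 3PN would require the next spin–spin fluxes for eccentric precessing orbits and the radiative drift of the spin directions.
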